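\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\J}{\mathcal J}
\newcommand{\Sh}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\begin{center}
\large\textbf{Density of stars at the edge of the shadow of a black hole--plasma system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We determine the angular density of stars next to the shadow of a subextremal Kerr black hole immersed in cold, stationary, axially symmetric plasma. No Carter constant is assumed. The results hold for any observer and a general smooth plasma profile at sufficiently high frequency. They also hold for a static observer in nearly homogeneous plasma at any frequency at which light can escape. We prove that the shadow is a disc with a regular edge. At angular distance $d$ from the edge, the star distribution function is $1/d$ times the modulus of a linear function of $\ln d$ whose coefficients are periodic in $\ln d$. The number of images farther than $\delta$ from the edge grows as $C\ln^2(1/\delta)$, and a law of the same form holds for almost every single star. We express $C$ as an integral along the edge. It vanishes in spherical symmetry, but at high frequency it is positive for every nonzero spin and every observer off the axis. For slow rotation we evaluate it explicitly.

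\medskip
\noindent\textbf{Keywords}: geometric optics in plasma, photon shell, Jacobi map, star distribution function

\section{Introduction}
A star seen near a Kerr black hole (BH) has infinitely many images \cite{HP}, which accumulate at the edge of the shadow. In vacuum this edge is a smooth curve for every observer \cite{PO}, and successive images are governed by the Lyapunov exponent and azimuthal advance of spherical photon orbits \cite{GL}. Rotation also multiplies the images of a given order. The growth of caustics with their order was derived for small spin in \cite{BDSS} and followed numerically to large spin in \cite{Bozza}. Repeated images of one order were computed in \cite{ZZCC}. Recently Zhu \cite{Zhu} related their number to the winding of an azimuthal phase, and observed numerically that it grows linearly with the order. All these works concern vacuum, and the quantitative ones rely on separation of variables.

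In cold plasma, separation survives only for special distributions \cite{PT}. Analytic work has concentrated on these \cite{PT2,KG} or on spherical symmetry \cite{FBT}, while non-separable distributions have been treated by ray tracing \cite{ZYGC}. Transport equations for light beams were given in \cite{SPS} and by S\'aren\'y and Balek \cite{SB}. The latter authors introduced the star distribution function (SDF) and computed it numerically for four models from their ray deviation equation. They stated that it oscillates infinitely often between zero and large values near the shadow, but could not resolve this behavior. They named the lack of a Carter constant as the obstacle to predicting the effect of a generic plasma.

We solve the deviation problem asymptotically in this unresolved region, without separability. This proves the oscillation, gives its period and amplitude, and yields a counting law for images. The vacuum results above suggest such a law, but to our knowledge it has not been proved even in vacuum. We use three known ideas: the normal hyperbolicity of trapping in Kerr and its stability \cite{WZ,Dy}, estimates of Shilnikov type for the passage near an invariant set \cite{Deng}, and the counting of geodesics by integrating a Jacobian \cite{Pat}.

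Section 2 sets up the ray equations and section 3 states the result. Section 4 describes the trapped rays and section 5 the rays that pass close to them. Section 6 derives the properties of the SDF. Two calculations are left to the appendices.

We use Boyer--Lindquist coordinates, with the BH mass set to 1 and $0\le a<1$. We write $\Delta=r^2-2r+a^2$, $\rho^2=r^2+a^2\cos^2\vt$ and $r_H=1+\sqrt{1-a^2}$. Rotation about the axis by the angle $\chi$ is $R_\chi$, and its generator is $Z$.

\section{Equations of motion for light rays in plasma}
\subsection{Plasma distribution and observer}
Rays obey Hamilton's equations for $H=\frac12(\bm k^2+\omega_{pl}^2)=0$, with conserved $E=-k_t$ and $L=k_\varphi$. The observer receives light of a fixed frequency $\omega_{obs}$.

By a \emph{profile} we mean a smooth, bounded, axially symmetric function $w$ on $(r_H,\infty)\times S^2$ whose angular derivatives of each positive order are bounded by a constant times $r^{-1-\eta}$, for some $0<\eta\le1$. Equatorial symmetry is not required. The models of \cite{SB} are profiles, once the conical point of the flattened model on the axis is rounded off. We consider two regimes, each with a small parameter $\ep_0\ge0$.
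\begin{itemize}
\item[I.] \emph{High frequency.} Here $\omega_{pl}^2=w$ and $\ep_0=\omega_{obs}^{-2}$. The observer has any position outside the horizon and any velocity. We put $m=0$.
\item[II.] \emph{Finite frequency.} The observer is static, so all rays have the same $E$, and $\omega_{pl}^2=E^2(m^2+\ep_0w)$ with fixed $0\le m<1$. In homogeneous plasma, $m<1$ is the condition for light to propagate at infinity.
\end{itemize}
The case $\ep_0=0$ is called \emph{unperturbed}.

\subsection{Ray equations in Mino time}
The symmetry $(t,\varphi)\mapsto(-t,-\varphi)$ turns backward ray tracing into forward tracing, so we speak of rays leaving the observer. After dividing $\bm k$ by a constant, the plasma term becomes $m^2+\ep w$. When $E>0$ we normalize $E=1$. In regime I this gives $\ep=\ep_0\omega_{obs}^2/E^2$, which may vary from ray to ray. When $E$ is not bounded away from zero we divide by $\omega_{obs}$ instead.

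Let $z=(q,p)\in T^*S^2$ collect the angular position and momentum, with projection $\pi(z)=q$. Put $u=\Delta k_r$, $P=(r^2+a^2)E-aL$, and
\[
\K=p_\vt^2+\Big(\frac{L}{\sin\vt}-aE\sin\vt\Big)^2+m^2a^2\cos^2\vt,\qquad
\R=P^2-\Delta(\K+m^2r^2+\ep\rho^2w).
\]
The function $\K$ is smooth on all of $T^*S^2$. The Hamiltonian $\rho^2H$ generates the flow in Mino time $\sigma$:
\begin{equation}\label{eom}
\frac{dr}{d\sigma}=u,\qquad \frac{du}{d\sigma}=\frac12\partial_r\R,\qquad
\frac{dz}{d\sigma}=X_{(\K+\ep\rho^2w)/2}+\frac{aP}{\Delta}Z,\qquad u^2=\R .
\end{equation}
Here $X_f$ is the Hamiltonian field of $f$ on $T^*S^2$ at fixed $r$. For $\ep=0$, $\K$ is conserved.

\subsection{Escape and capture}
An unperturbed ray \emph{escapes} if $E>m$ and it eventually moves outward with $\R>0$ on some $[r_1,\infty)$. It is \emph{captured} if it eventually moves inward with $\R>0$ on some $[r_H,r_1]$.

\begin{lemma}\label{open}
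Rays with nearby initial data and small $\ep$ have the same fate. For escaping rays, the limit of $q$ depends smoothly on the data and on $\ep$.
\end{lemma}
\begin{proof}
Use $r$ as the independent variable. Near an escaping ray, $\R\ge{\rm const}\cdot r^4$. Thus $dz/dr$ and all its derivatives in $(z,E,\ep)$ are $O(r^{-1-\eta})$. This bound is integrable, so Gronwall's inequality gives existence and smooth dependence up to $r=\infty$. For a captured ray, omit the term with $Z$, which only rotates the solution. The remaining equation has bounded coefficients and derivatives on $(r_H,r_1]$, and the same argument applies.
\end{proof}

\section{Star distribution function near the shadow}
As in \cite{SB}, the Jacobi map $\J$ sends a direction on the local sky to the point of the celestial sphere reached by its ray. The \emph{shadow} is the set of directions whose rays do not reach infinity. The SDF is the modulus of the Jacobian, $n_s=d\Omega_\infty/d\bar\Omega$. If $N_s$ stars are spread uniformly, the number of images farther than $\delta$ from the shadow is
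\[
N(\delta)=\frac{N_s}{4\pi}\int_{d>\delta}n_s\,d\bar\Omega ,
\]
where $d$ is the angular distance from the shadow. We write $\ell=\ln(1/\delta)$.

We will show that the ray at a point $\psi$ of the edge approaches a trapped orbit that is periodic up to rotation. Three quantities belong to this orbit.
\begin{itemize}
\item $e^{\gamma(\psi)}$ is the factor by which an unstable deviation grows in one period.
\item $\Phi(\psi)$ is the azimuth gained in one period, modulo $2\pi$, chosen continuously.
\item The rays leaving the orbit outward form a circle, up to rotations and time translations. The total variation of $\cos\vt_\infty$ around this circle is $v(\psi)$.
\end{itemize}
For circular orbits the period is that of small oscillations. In vacuum, $\gamma$ and $\Phi$ are twice the half-orbit parameters of \cite{GL}, the latter modulo $2\pi$.

\begin{theorem}
Fix $a$, $w$, $m$, the observer and an integer $k\ge2$. In either regime, the following holds for all sufficiently small $\ep_0$.
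\begin{itemize}
\item[(a)] The shadow is a closed disc with a $C^k$ edge. Let $\psi$ be the arc length along the edge, extended along the normals, and put $\tau=\ln(1/d)/\gamma(\psi)$. There is a $C^k$ map $F(\tau,\psi)\in S^2$, of period 1 in $\tau$, such that
\begin{equation}\label{map}
R_{-\tau\Phi(\psi)}\,\J=F(\tau,\psi)+O(d^{3/4}),
\end{equation}
together with first derivatives in $(\tau,\psi)$.
\item[(b)] Let $h=\cos\vt(F)$. There is a continuous function $B(\tau,\psi)$, of period 1 in $\tau$, such that uniformly in $\psi$
\begin{equation}\label{sdf}
n_s=\frac{1}{\gamma d}\,\Big|\,\tau\,\Phi'(\psi)\,\partial_\tau h+B+O(d^{1/2})\Big| .
\end{equation}
On every normal to the edge, $n_s$ has infinitely many zeros and $\limsup_{d\to0}d\,n_s>0$.
\item[(c)] The total number of images satisfies
\begin{equation}\label{count}
\frac{N(\delta)}{N_s}=C\ell^2+O(\ell),\qquad C=\frac1{8\pi}\oint\frac{v\,|d\Phi|}{\gamma^2}.
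\end{equation}
\item[(d)] Almost every star has $(c(\vt)+o(1))\,\ell^2$ images with $d>\delta$, where $\vt$ is its polar angle and
\[
c(\vt)=\frac1{4\pi}\oint\frac{j(\psi,\vt)\,|d\Phi|}{\gamma^2},\qquad
j(\psi,\vt)=\#\{\tau\in[0,1):h(\tau,\psi)=\cos\vt\}.
\]
\item[(e)] Let $a>0$ and let the observer be off the axis. Then $C>0$ in regime I. The same holds in regime II for all $m$ outside a discrete subset of $[0,1)$.
\end{itemize}
\end{theorem}

\section{Photon shell}
\subsection{Unperturbed rays}
Let $\ep=0$. On a future-directed ray $P>0$, since $P$ is a positive multiple of the frequency measured in Carter's frame. Moreover, $P$ cannot vanish at a radius $r>r_H$ where $\R\ge0$. That would force $\K=m=0$, and then $P=E\rho^2$ has no zeros. Nor can $P$ vanish at $r_H$ if $\R>0$ just outside, for then $\partial_r\R(r_H)=-\partial_r\Delta\,(\K+m^2r_H^2)$ would again force $\K=m=0$.

Rays with $E\le0$ occur only in regime I. For them $\R$ strictly decreases with $r$ as long as $P>0$, so they are captured.

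For $E=1$ we count roots, as in \cite{Wil}. Since $\partial_r^3\R=24(1-m^2)r+12m^2>0$, the function $\partial_r\R$ is strictly convex. Since $\R(r_H)\ge0$, it is nonpositive somewhere between $r_H$ and any zero $r_1>r_H$ of $\R$. Consequently, for any real value of $\K$,
\begin{equation}\label{root}
\R(r_1)=0,\quad\partial_r\R(r_1)\ge0\quad\Longrightarrow\quad
\partial_r^2\R(r_1)>0\ \text{ and }\ \R>0\text{ on }(r_1,\infty).
\end{equation}
So no ray oscillates between two zeros, and a double zero is the only zero outside the horizon. Every ray escapes, is captured, or tends to a double zero. In the last case $P>0$ on $[r_H,\infty)$, that is, $aL<r_H^2+a^2$.

For such $L$ write $\R=\Delta(U-\K)$ with $U=P^2/\Delta-m^2r^2$. The function $U$ tends to $+\infty$ at both ends of $(r_H,\infty)$. By (\ref{root}), all its critical points are nondegenerate minima. Hence there is exactly one, $r_*(L)$, with value $\K_*(L)$. Define the analytic functions
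\[
G=\tfrac12\big(\K-\K_*(L)\big),\qquad
\zeta(r,L)={\rm sgn}(r-r_*)\sqrt{\Delta(U-\K_*)},\qquad \kappa(L)=\partial_r\zeta(r_*,L)>0 .
\]
Then $\R=\zeta^2-2\Delta G$. The variables $x=u+\zeta$ and $y=u-\zeta$ satisfy
\begin{equation}\label{xy}
xy=-2\Delta G,\qquad
\frac{dx}{d\sigma}=\Big(\partial_r\zeta+\frac{\partial_r\Delta}{2\Delta}\,y\Big)x,\qquad
\frac{dy}{d\sigma}=-\Big(\partial_r\zeta-\frac{\partial_r\Delta}{2\Delta}\,x\Big)y .
\end{equation}
The \emph{photon shell} $\Sh$ is the set $x=y=0$, and the rays tending to it are those with $x=0$. We identify $\Sh$ with $\{G=0\}\subset T^*S^2$. Because $\partial_LU=-2aP/\Delta$, the motion on it is the Hamiltonian flow $g^\sigma$ of $G$.

Appendix A establishes two facts.
\begin{itemize}
\item[(S1)] $G$ has positive definite Hessian in $p$. In each cotangent plane, $G=0$ is a closed convex curve around the origin. In particular, rotations act freely on $\Sh$.
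\item[(S2)] The quotient of $\Sh$ by rotations is a sphere. On it, $L$ has only two critical points, a nondegenerate maximum and minimum, which are the circular orbits. The reduced vector field vanishes only there, with invertible linearization.
\end{itemize}

\subsection{Motion on the shell}
Axial symmetry takes over the role of the Carter constant through the following lemma.

\begin{lemma}\label{per}
Let a rotation-invariant vector field on $\Sh$ and a rotation-invariant first integral have the properties (S2). Then the flow has the form
\begin{equation}\label{flow}
f^s=R_{\tau\Phi}\,\Theta_\tau,\qquad\tau=s/\gamma .
\end{equation}
Here $\gamma>0$ and $\Phi$ are functions invariant under the flow and under rotations, and $\Theta$ is a flow of period 1 commuting with rotations. They are as smooth as the data, also in parameters, up to a fixed loss of derivatives. In particular $Df^s=O(1+|s|)$ and $D^2f^s=O(1+s^2)$.
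\end{lemma}
\begin{proof}
The regular levels of the integral on the quotient are circles. They are periodic orbits, with a smooth period $\gamma$. Near a critical point, the Morse lemma with parameters turns the integral into ${\rm const}\pm|\xi|^2$, $\xi\in\mathbb R^2$. The reduced field annihilates $|\xi|^2$, so by Hadamard's lemma it equals $\omega(\xi)(\xi_1\partial_2-\xi_2\partial_1)$, with $\omega(0)\ne0$. Thus $\gamma(\xi)=\int_0^{2\pi}d\chi/|\omega(e^{i\chi}\xi)|$ is smooth at $\xi=0$ too.

Now $f^{\gamma}z=R_{\Phi}z$ defines a smooth angle $\Phi$, because the action is free. It descends to the sphere and therefore lifts to a real function. Put $\Theta_\tau=R_{-\tau\Phi}f^{\tau\gamma}$. The bounds follow by differentiating (\ref{flow}).
\end{proof}
The hypotheses survive a small $C^2$ perturbation of the field and its integral. Indeed, nondegenerate extrema and nondegenerate zeros both persist uniquely, and such an extremum of a first integral must be a zero of the field.

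\subsection{The shell in inhomogeneous plasma}
We use the theorem on normally hyperbolic manifolds \cite{Fen,HPS} in the following form. Suppose that a family of vector fields has, at one parameter value, a compact invariant manifold without boundary. Suppose that its normal bundle splits into exponentially contracting and expanding parts, and that the derivative of the flow along the manifold grows subexponentially in both time directions. Given $k$, let the family be sufficiently smooth. Then for nearby parameters the manifold persists, together with its local stable and unstable manifolds. Each orbit on the latter approaches a unique orbit on the former exponentially fast, which defines its \emph{asymptotic phase}. The manifolds and phase maps are $C^k$ jointly in the point and the parameters. They are locally unique, so they inherit symmetries.

Each step below loses finitely many derivatives, so we start from a sufficiently high order.

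Near $\Sh$ take as coordinates $x$, $y$ and the point of $\Sh$ obtained by rescaling $p$, which we again call $z$. The constraint $xy+2\Delta G+\ep\Delta\rho^2w=0$ determines the length of $p$, since $p\cdot\partial_pG>0$. By (\ref{xy}) and Lemma \ref{per}, the theorem applies at $\ep=0$. We now make three rotation-equivariant changes.
\begin{enumerate}
\item The perturbed stable and unstable manifolds are graphs over $x=0$ and $y=0$. Subtract these graphs from $x$ and $y$. Then $dx/d\sigma=\kappa_ux$ and $dy/d\sigma=-\kappa_sy$, with $\kappa_{u},\kappa_s=\kappa+O(|x|+|y|+|\ep|)$.
\item Introduce the time $ds=\kappa_u\,d\sigma$. The field $X$ on the perturbed shell is close to $X_G/\kappa$ and conserves $L$. So its flow $f^s$ obeys Lemma \ref{per}.
\item Apply the theorem to the reparametrized flow, obtaining the asymptotic phases $z^s(y,z)$ on $x=0$ and $z^u(x,z)$ on $y=0$. Replace $z$ by $\exp_z(\exp_z^{-1}z^s+\exp_z^{-1}z^u)$, using a rotation-invariant metric on $\Sh$.
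\end{enumerate}
The new $z$ equals the asymptotic phase on both $x=0$ and $y=0$, so $dz/ds-X(z)$ vanishes there. In a box $|x|,|y|\le b$ we obtain the normal form
\begin{equation}\label{nf}
\dot x=x,\qquad\dot y=-\nu(x,y,z)\,y,\qquad\dot z=X(z)+xy\,Y(x,y,z).
\end{equation}
For small $b$ and $\ep$ we have $\nu\ge0.9$ and $\nu+y\partial_y\nu\ge0.9$. From now on $\ep$ is included in $z$ as a constant component. Since $\dot x=x$, the period $\gamma$ of $X$ is the exponent defined in section 3.

\section{Jacobi map near the edge of the shadow}
\subsection{The edge}
First let $\ep_0=0$. The directions with $E>0$ form a surface in the space of $(u,p)$ at the observer, given by $xy+2\Delta G=0$ where $x$ is defined. The set $x=0$ on it is the graph $u=-\zeta$ over the convex curve $G=0$, hence an embedded circle. There the differential of the constraint is $y\,dx+2\Delta\,d_pG$. It is independent of $dx$, because $dx$ contains $du$ and $d_pG\ne0$ does not. So $x$ has a simple zero along the circle. This argument also covers observers inside the photon region.

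After a fixed Mino time, all rays from this circle lie in the box with $|y|<b/2$. For small $\ep_0$ so do the rays from a thin annulus around it. Their coordinates $(x_0,y_0,z_0)$ at that time depend smoothly on the direction and on $\ep_0$. Hence $x_0$ still has a simple zero along a $C^k$ closed curve, whose rays tend to the perturbed shell.

The other rays of the annulus leave the box through $x=\pm b$ with small $y$. For $y=\ep=0$ on these faces we have $u=\zeta=\pm b/2$, which means escape for the upper sign and capture for the lower. By Lemma \ref{open} this persists. The lemma also gives a smooth, equivariant exit map $\Pi(y,z)$ from the face $x=b$, for small $y$, to the celestial sphere.

The rest of the sky consists of two compact discs. In the unperturbed problem each is wholly escaping or wholly captured, by openness and connectedness. By compactness this also persists. The shadow is therefore a closed disc bounded by $x_0=0$.

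\subsection{Rays close to the edge}
\begin{lemma}\label{pass}
A solution of (\ref{nf}) with $x_0=be^{-S}$ and $|y_0|\le b/2$ leaves the box at $s=S$. The quantities $y(S)$ and $f^{-S}z(S)-z_0$, and their first derivatives in $(S,y_0,z_0)$, are $O(S^6e^{-0.9S})$ as $S\to\infty$.
\end{lemma}
The proof is in appendix B. These derivatives are the solutions of the ray deviation equation that we need.

Outside the shadow $x_0=b\,d\,e^{\alpha(d,\psi)}$, with $\alpha$ smooth up to $d=0$. Put $z_e(\psi)=f^{-\alpha(0,\psi)}z_0(0,\psi)$, and let $\gamma(\psi)$ and $\Phi(\psi)$ be the values at $z_e(\psi)$. Then $S=\tau\gamma(\psi)-\alpha(d,\psi)$.

Call a term \emph{negligible} if it and its first derivatives in $(\tau,\psi)$ are bounded by $d^{0.9}$ times a power of $\tau$. The variable $d=e^{-\tau\gamma(\psi)}$ is negligible. By Lemma \ref{pass}, $y(S)$ is negligible, and
\[
z(S)=f^{\tau\gamma(\psi)}z_1\quad\text{with $z_1-z_e(\psi)$ negligible.}
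\]
Set $\tau_1=\tau\gamma(\psi)/\gamma(z_1)$. Formula (\ref{flow}) gives
\[
R_{-\tau\Phi(\psi)}z(S)=R_{\tau_1\Phi(z_1)-\tau\Phi(\psi)}\,\Theta_{\tau_1}z_1 .
\]
Both $\tau_1-\tau$ and the angle on the right are negligible, so this differs negligibly from $\Theta_\tau z_e(\psi)$. Applying the equivariant map $\Pi$ proves (\ref{map}), with
\[
F(\tau,\psi)=\Pi\big(0,\Theta_\tau z_e(\psi)\big).
\]
This completes part (a). The construction also shows that $v=\int_0^1|\partial_\tau h|\,d\tau$, and that $F$, $\gamma$, $\Phi$ depend smoothly on $\ep_0$.

\subsection{The unperturbed map}
For $\ep=0$, on $x=0$ and on $y=0$, the radial motion depends only on $L$. There $dz/d\sigma$ is $X_G$ plus a function of $(r,L)$ times $Z$. These two fields commute and conserve $L$. Therefore entry into the box, the asymptotic phases and the exit all act on $z$ by maps of the form $g^{t(L)}R_{\chi(L)}$. It follows that
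\begin{equation}\label{unp}
R_{\tau\Phi}F=\pi\big(g^{\sigma}R_{\chi(L)}z_O(\psi)\big),\qquad\sigma=\tau\gamma/\kappa+t(\psi),
\end{equation}
with smooth $\chi$ and $t$. Here $z_O(\psi)$ runs regularly through the curve $G=0$ over the observer's position. In particular $v=4\max\cos\vt$, the maximum being taken over the spherical orbit.

\section{General features of the SDF}
\subsection{Growth and oscillation}
Let $\Omega=\sin\vt\,d\vt\wedge d\varphi$, so that $\Omega(Z,\cdot)=d\cos\vt$. The Jacobian of the model map $R_{\tau\Phi}F$ is
\[
J=\Omega(\partial_\psi F+\tau\Phi'Z,\ \partial_\tau F+\Phi Z)=\tau A+B,
\]
where
\[
A=\Phi'\,\partial_\tau h,\qquad B=\Omega(\partial_\psi F,\ \partial_\tau F+\Phi Z).
\]
By (\ref{map}), the Jacobian of $\J$ differs from $J$ by $O(\tau d^{3/4})$. The area element of the local sky is $\gamma d\,(1+O(d))\,d\tau\,d\psi$. This proves (\ref{sdf}). Wherever $\Phi'v\ne0$, the peaks of the SDF thus have height of order $\ln(1/d)/d$.

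For the zeros we need two properties of the unperturbed $J$.

\emph{If $A(\cdot,\psi)\equiv0$, then $B(\tau+\frac12,\psi)=-B(\tau,\psi)$.} Reflection in the equator commutes with the flow and acts on each reduced orbit as a shift by half a period. So increasing $\tau$ by $\frac12$ in (\ref{unp}) reflects the image and rotates it by $\Phi/2$ modulo $\pi$. Hence $J(\tau+\frac12)=-J(\tau)-\frac12A(\tau)$, and the claim follows.

\emph{$J(\cdot,\psi)$ is not identically zero.} By (\ref{unp}), $J$ is a nonzero multiple of $\Omega(\pi_*\xi,\pi_*X_G)$, where
\[
\xi(\sigma)=Dg^\sigma DR_\chi\big(z_O'+L'\,\partial_L\chi\,Z\big)
\]
is a solution of the linearized equations tangent to $\Sh$. It is not a multiple of $X_G$. If $L'\ne0$, this is because $dL(\xi)\ne0$. If $L'=0$, it is because $z_O'$ is vertical and nonzero, while $X_G$ is never vertical.

At a zero of $J$, subtract a constant multiple of $X_G$ from $\xi$ to make it a vertical vector $e\ne0$. Then $e\cdot\partial_pG=0$, and $\partial_\tau J$ is a nonzero multiple of $\Omega(\partial_p^2G\,e,\partial_pG)$. This does not vanish, since $e\cdot\partial_p^2G\,e>0$ by (S1). So the zero is simple.

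Now let $\ep_0$ be small. If $A(\cdot,\psi)\not\equiv0$, it takes both signs, being the derivative of a periodic function. If $A(\cdot,\psi)\equiv0$, then $B(\cdot,\psi)$ takes both signs. Otherwise a sequence $\ep_0\to0$ with convergent $\psi$ would give an unperturbed point with $A\equiv0$ and $B$ of one weak sign. The first property would force $B\equiv0$, contradicting the second.

In either case, for large $\tau$, the Jacobian of $\J$ takes positive and negative values bounded away from zero in every period. This completes part (b).

\subsection{Total number of images}
The region $d\ge{\rm const}$ contributes a constant to $N(\delta)$. Since $B$ is bounded,
\[
\frac{N(\delta)}{N_s}=\frac1{4\pi}\oint d\psi\,|\Phi'|\int_0^{\ell/\gamma}\tau\,|\partial_\tau h|\,d\tau+O(\ell).
\]
By periodicity the inner integral is $v\ell^2/(2\gamma^2)+O(\ell)$. This proves part (c).

\subsection{Images of a single star}
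By Sard's theorem, for almost every $\vt\in(0,\pi)$ the set $\Gamma=\{h=\cos\vt\}$ is a compact regular curve in the $(\tau,\psi)$ torus. Fix such a $\vt$. Then $c(\vt)=(4\pi)^{-1}\int_\Gamma|d\Phi|/\gamma^2$.

By (\ref{map}) and the implicit function theorem, for large $\tau$ the preimage under $\J$ of the parallel $\vt$ is a graph over the periodic lift of $\Gamma$. The graph is exponentially close to that lift in $C^1$. Let $\tilde N(\varphi,\ell)$ count the images of the star $(\vt,\varphi)$ that lie on this graph and have $d>\delta$.

Cut $\Gamma$ into $M$ arcs of length $O(1/M)$, and label the lifts of each arc by an integer $n=\tau+O(1)$. Three estimates hold on each arc.
\begin{itemize}
\item Along the $n$th lift, the azimuth of $\J$ changes at the rate $n\,d\Phi+O(1)$ per unit length.
\item The net change of $\Phi$ has modulus $\int|d\Phi|-O(M^{-2})$, since $\Phi$ is $C^2$.
\item The condition $d>\delta$ reads $n<(\ell/\gamma)(1+O(1/M))+O(1)$, with $\gamma$ taken at any point of the arc.
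\end{itemize}
By the intermediate value theorem, the $n$th lift contains at least $\frac n{2\pi}\big(\int|d\Phi|-O(M^{-2})\big)-O(1)$ images, for every $\varphi$. The mean number over $\varphi$ is the total variation of the azimuth divided by $2\pi$, which is at most $\frac n{2\pi}\int|d\Phi|+O(1)$.

Summing over $n$ and over the arcs produces $c\ell^2$ with errors $O(\ell^2/M+M\ell)$. Taking $M\approx\sqrt\ell$, we find a constant $c_1$ such that
\[
\tilde N-c\ell^2+c_1\ell^{3/2}\ge0\quad\text{for all }\varphi,\qquad
\int_0^{2\pi}\big(\tilde N-c\ell^2+c_1\ell^{3/2}\big)\,d\varphi=O(\ell^{3/2}).
\]
Divide by $\ell^2$ and let $\ell$ run through the cubes of integers. The integrals then form a convergent series, so $\tilde N/\ell^2\to c$ along this sequence for almost every $\varphi$. Monotonicity of $\tilde N$ extends the limit to all $\ell$.

The remaining compact part of the sky contains finitely many images of any regular value of $\J$. Sard's and Fubini's theorems finish part (d).

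\subsection{Influence of rotation}
By continuity it suffices to prove part (e) for $\ep_0=0$. Then $\Phi$ is a continuous function of $L\in[L_-,L_+]$, analytic in the interior, where also $v>0$. For an observer off the axis, $L$ is not constant along the edge. So $C>0$ unless $\Phi$ is constant, and it is enough to compare the two circular orbits.

On these orbits the azimuthal frequency is $\partial_LG$, and the polar frequency is $\sqrt{L^2-a^2(1-m^2)}$ by appendix A. Therefore
\[
\Phi(L_\pm)=\pm2\pi\bigg(\frac{|\partial_LG|}{\sqrt{L_\pm^2-a^2(1-m^2)}}-1\bigg).
\]
The multiples of $2\pi$ are fixed by continuity from $a=0$, where $\Phi\equiv0$.

Let $m=0$. The circular rays satisfy $\pm a=\sqrt r\,(3-r)/2$ and $|L|=\sqrt r\,(3+r)/2$ \cite{BPT}. These give $|\partial_LG|=2r^{3/2}/(r-1)$ and $L^2-a^2=3r^2$. Write $a=\sin3\beta$ with $0<\beta<\pi/6$. Then $\sqrt r=2\cos(\pi/6\pm\beta)$, and the ratio of the frequencies is $2\sin(\pi/3\pm2\beta)/(\sqrt3\cos3\beta)$. Hence
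\begin{equation}\label{twist}
\Phi(L_+)-\Phi(L_-)=4\pi\Big(\frac{\cos2\beta}{\cos3\beta}-1\Big)>0 .
\end{equation}
For general $m$, this difference is analytic in $m^2\in[0,1)$ by the implicit function theorem. It is nonzero at $m=0$, so its zeros are discrete. This proves part (e), and with it the theorem.

Formula (\ref{twist}) can be compared with published numerical work. If $\Phi$ is monotonic, an equatorial source seen from the equator should gain $2(\cos2\beta/\cos3\beta-1)$ images per order, that is, per half-period. This is $6.2$ for $a=0.99$ and $21.5$ for $a=0.999$. The increments between orders 3 and 6 in Table I of \cite{Zhu}, for a nearly equatorial observer, are $6$ and $20$--$22$.

\subsection{Influence of plasma}
For $a=0$ and spherical plasma, the trapped orbits close, so $\Phi\equiv0$ and $N(\delta)=O(\ell)$. We now find how $C$ departs from zero in regime I.

Take a locally non-rotating observer at $r_O>2$, $\vt_O$. Up to a factor $1+O(a)$, all edge rays have $\ep=[\omega_{obs}^2(1-2/r_O)]^{-1}$. Treat $a$ as a further parameter in section 4. Then $\Phi$ has a Taylor expansion in $(a,\ep)$, valid in $C^1$ on the shell.

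For $\ep=0$ we have $r_*=3-2aL/9+O(a^2)$ and $\partial_L\K_*=-4ar_*/(r_*-1)=-6a-2a^2L/9+O(a^3)$. For $a=0$, the shell has $r-3=O(\ep)$ and $u=O(\ep)$, and these displacements enter the constraint and the angular equation only at order $\ep^2$. To the order needed, the motion on the shell is thus the Hamiltonian motion on
\[
|p|^2=27+{\rm const}\cdot a^2-4aL-\tfrac19a^2L^2-a^2\sin^2\vt-9\ep\,w(3,\vt).
\]
For such a motion $\Phi=-dI/dL$, where $I=\oint p_\vt\,d\vt+2\pi|L|$. If the right-hand side does not depend on $\vt$, then $I=2\pi|p|$. The last two terms contribute, to first order, through their means over a great circle.

The cosine of the inclination of this circle is $\iota=L/\sqrt{27}$. The mean of $\sin^2\vt$ is $(1+\iota^2)/2$, and we denote the mean of $w(3,\vt)$ by $\bar w(\iota)$. Expanding the square root,
\[
\frac I{2\pi}={\rm const}-\frac{2aL}{\sqrt{27}}-\sqrt{27}\,\Big(\frac5{36}a^2\iota^2+\frac\ep6\,\bar w(\iota)\Big)+\dots,
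\]
and therefore
\[
\Phi=\frac{4\pi a}{\sqrt{27}}+\frac{5\pi}9a^2\iota+\frac\pi3\,\ep\,\bar w'(\iota)+O(a^3+a\ep+\ep^2).
\]
The $a^2$ term agrees with the known growth of vacuum caustics by $5\pi a^2/18$ per half-period \cite{BDSS,Bozza}.

At zeroth order, $\gamma=2\pi$, $v=4\sqrt{1-\iota^2}$, and $\iota$ covers $[-\sin\vt_O,\sin\vt_O]$ twice along the edge. Substitution in (\ref{count}) gives
\begin{equation}\label{slow}
C=\frac1{36\pi^2}\int_{-\sin\vt_O}^{\sin\vt_O}\sqrt{1-\iota^2}\;\big|5a^2+3\ep\,\bar w''(\iota)\big|\,d\iota+O(a^3+a\ep+\ep^2).
\end{equation}
For an equatorial observer this has three consequences.

a) In vacuum, and in spherical plasma, $C=5a^2/(72\pi)$ to this order.

b) For a disc-like profile such as the flattened model of \cite{SB}, $\bar w$ is even and $\bar w(1)>\bar w(0)$, so $\bar w''\not\equiv0$. The $\ell^2$ law then holds even around a non-rotating BH, with $C$ of order $\omega_{obs}^{-2}$.

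c) For $w(3,\vt)=w_0+w_2\sin^2\vt$ we get $C=|5a^2+3\ep w_2|/(72\pi)$ to this order. An oblate cloud adds to the effect of rotation. A prolate one cancels it, to this order, at one frequency.

\section{Conclusion}
The SDF near the shadow can be found without a Carter constant. Normal hyperbolicity preserves the photon shell, and axial symmetry makes the motion on it periodic up to rotation. The Jacobi map is then a periodic map followed by a rotation whose angle grows linearly with $\ln(1/d)$. The variation of this angle along the edge produces the logarithm in (\ref{sdf}) and the quadratic count (\ref{count}).

The result has limits. We have not computed the threshold on $\ep_0$, and we make no claim for the particular low-frequency configurations plotted in \cite{SB}. Extremal BHs are excluded. Finally, (\ref{slow}) shows that for small spin and weak plasma the quadratic term dominates only at extremely small angles. An explicit threshold, and the case without axial symmetry, are left open.

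\appendix
\section{Geometry of the unperturbed shell}
\subsubsection*{Proof of (S1)}
Put $\mu=P/\Delta$. Since $aL<r_H^2+a^2$, we have $\mu>(r^2-r_H^2)/\Delta>1$. The equation $\partial_rU=0$ reads
\[
(r-1)\mu^2-2r\mu+m^2r=0 .
\]
It gives $(r-1)\mu-r=r(1-m^2/\mu)>0$, so $\partial_r\mu=2[r-(r-1)\mu]/\Delta<0$ at $r_*$. As $\partial_LU=-2a\mu$, it follows that $\partial_Lr_*=2a\,\partial_r\mu/\partial_r^2U\le0$.

The same equation gives $r_*=\mu_*^2/(\mu_*^2-2\mu_*+m^2)$, where $\mu_*=\mu(r_*,L)$. This is a strictly decreasing function of $\mu_*$, because $\mu_*>m^2$. So $\mu_*$ is nondecreasing in $L$, and $\partial_L\K_*=-2a\mu_*$ is nonincreasing. Thus $\K_*$ is concave and $\partial_p^2G\ge1$.

At $p=0$ we have $\K\le a^2$, while $U(r,0)>a^2$ because $\Delta<r^2+a^2$. So $G<0$ there. For large $|p|$, $G>0$ by convexity. As $aL\to r_H^2+a^2$, taking $r$ close to $r_H$ shows that $\limsup\K_*\le0$, while $\K\ge(L-a)^2$. So $G>0$ near that boundary as well. This proves (S1).

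\subsubsection*{Proof of (S2)}
Critical points of $L$ on $\Sh$, and zeros of the reduced field, are both the points where $X_G$ is parallel to $Z$. There are none over the poles, where $\pi_*Z=0$ but $\pi_*X_G\ne0$. Elsewhere they require $p_\vt=\partial_\vt\K=0$, with
\[
\K=p_\vt^2+\frac{L^2}{\sin^2\vt}+a^2(1-m^2)\sin^2\vt-2aL+m^2a^2 .
\]
Either $\vt=\pi/2$ and $\K=(L-a)^2$, or $L^2=a^2(1-m^2)\sin^4\vt$. In the second case $|L|\le a$, and $\vt$ minimizes $\K$, so $\K\le(L-a)^2$. But for $|L|\le a$,
\[
P^2=\big(r^2+a(a-L)\big)^2\ge r^2\big(r^2+(a-L)^2\big)>\Delta\big(r^2+(a-L)^2\big),
\]
which gives $\K_*>(L-a)^2$. Hence only the equatorial case occurs, and there $|L|>a$.

By (S1) there are exactly two such points, $L=L_\pm$, and $\partial_LG\ne0$ at them. Near them
\[
2G=p_\vt^2+\big[L_\pm^2-a^2(1-m^2)\big](\vt-\pi/2)^2+2\,\partial_LG\,(L-L_\pm)+\dots
\]
This proves both nondegeneracy statements and gives the polar frequency. A closed surface carrying a Morse function with two critical points is a sphere.

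\section{Passage through the neighborhood of the shell}
We prove Lemma \ref{pass}, writing $\lesssim$ for inequality up to a constant independent of $S\ge1$. For $0\le s\le S$, equation (\ref{nf}) gives
\[
x=be^{s-S},\qquad|y|\le be^{-0.9s},\qquad|xy|\le b^2e^{-0.9S}.
\]
Put $\tilde z=f^{-s}z$. Then $\dot y=-\tilde\nu y$ and $\dot{\tilde z}=xy\,\tilde Y$, where
\[
\tilde\nu=\nu(x,y,f^s\tilde z),\qquad\tilde Y=Df^{-s}\,Y(x,y,f^s\tilde z).
\]
By Lemma \ref{per}, $|\partial_{\tilde z}\tilde\nu|\lesssim S$, and $\tilde Y$ and its first derivatives in $(x,y,\tilde z)$ are $\lesssim S^3$. So $|\tilde z-z_0|\lesssim S^4e^{-0.9S}$, and for large $S$ we can work in one chart.

Let $D$ be the derivative at fixed $s$ with respect to $S$, $y_0$ or a component of $z_0$. Then $|Dx|\le x$. Put $Q=1+\max_{0\le s\le S}|D\tilde z|$. The equation
\[
\frac{d}{ds}Dy=-(\nu+y\partial_y\nu)\,Dy-y\,(\partial_x\nu\,Dx+\partial_{\tilde z}\tilde\nu\,D\tilde z)
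\]
yields $|Dy|\lesssim S^2Q\,e^{-0.9s}$. Consequently
\[
\Big|\frac d{ds}D\tilde z\Big|\lesssim S^3\big(x|Dy|+|xy|\,Q\big)\lesssim S^5Q\,e^{-0.9S}.
\]
Integration gives $|D\tilde z-Dz_0|\lesssim S^6Q\,e^{-0.9S}$. For large $S$ this shows that $Q$ is bounded, and the required estimates at fixed $s$ follow. The dependence of the final time on $S$ adds $\dot y(S)$ and $\dot{\tilde z}(S)$, which satisfy the same bound.

\end{document}
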